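\documentclass[reqno]{amsart}

\usepackage{amsthm,amssymb,bm,fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{On Khintchine's theorem for prime points on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonsingular integral form of degree $k\ge 2$ in $s\ge k^64^{k+4}$ variables that satisfies the local conditions for solubility in primes. We determine how closely almost every positive real zero of $F$ can be approximated by zeros with prime coordinates, by proving zero--full laws of Khintchine and Jarn\'ik type. In particular, almost every ray of positive real zeros passes within $|\bp|^{(k-2)/(s-2)}(\log|\bp|)^{(s-1)/(s-2)}$ of infinitely many prime zeros $\bp$, and neither exponent can be lowered. The theorems of Cook and Magyar \cite{CM} and of Liu and Zhao \cite{LZ} locate prime zeros only in cones of fixed aperture.
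\end{abstract}

\maketitle

\section{Introduction}

Birch \cite{Birch} showed that the circle method counts the integer solutions of
\begin{equation}\label{eq:F}
F(x_1,\dots,x_s)=0
\end{equation}
whenever $F$ is a nonsingular integral form of degree $k$ and $s$ is large in terms of $k$. The corresponding theorem for solutions in primes is due to Cook and Magyar \cite{CM}. Yamagishi \cite{Yam} and Liu and Zhao \cite{LZ} brought the number of variables down to an exponential function of $k$, the latter authors to $k^24^{k+2}$; see also the recent paper of Diao and Yamagishi \cite{DY}. To state the local conditions, we write $|\bx|$ for the Euclidean norm, put $\widehat{\bx}=\bx/|\bx|$, and define
\[
\cM=\big\{\bm\xi\in(0,\infty)^s: |\bm\xi|=1,\ F(\bm\xi)=0\big\}.
\]
This is a manifold of dimension $s-2$, and we denote its surface measure by $\mu$. We call $F$ \emph{locally soluble} if $\cM$ is nonempty and \eqref{eq:F} has a solution in $p$-adic units for every prime $p$.

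Let $\cP$ be the set of solutions $\bp=(p_1,\dots,p_s)$ of \eqref{eq:F} in primes. When $F$ is locally soluble and $s$ is large, the results above show that the directions $\widehat\bp$ are dense in $\cM$. Our concern is the rate at which they approximate the points of $\cM$. Given a non-increasing function $\psi:[1,\infty)\to(0,\infty)$, we ask for the size of the set
\[
\mathcal A(\psi)=\big\{\bm\xi\in\cM: |\bm\xi-\widehat\bp|<\psi(|\bp|)\ \text{for infinitely many }\bp\in\cP\big\}.
\]
Questions of this kind about rational points on varieties were raised by Lang \cite{Lang}. They have been answered for spheres by Kleinbock and Merrill \cite{KM} and for nonsingular quadrics by Fishman, Kleinbock, Merrill and Simmons \cite{FKMS}. Those proofs use homogeneous dynamics, which does not detect prime coordinates. When no equation is imposed, Harman \cite{Har88} and Jones \cite{Jones} proved versions of Khintchine's theorem with prime numerators and denominator. Localized prime solutions of nonlinear equations have been studied mainly in the diagonal case. For sums of many $k$th powers of almost equal primes of size $X$, Matom\"aki and Shao \cite{MS} confined the variables to intervals of length $X^{2/3+\epsilon}$, and Salmensuu \cite{Sal} to intervals of length $X^{0.525+\epsilon}$. Such theorems concern a prescribed centre, and so they are limited by what is known about gaps between primes.

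We show that the metric problem is free of this limitation, and we solve it for all nonsingular forms in sufficiently many variables.

\begin{theorem}\label{thm1}
Let $k\ge2$ and $s\ge k^64^{k+4}$, and let $F\in\mathbb Z[x_1,\dots,x_s]$ be a nonsingular, locally soluble form of degree $k$. Then $\mathcal A(\psi)$ has measure zero or full measure in $\cM$ according as the series
\[
\sum_{q=2}^\infty \frac{q^{s-k-1}\psi(q)^{s-2}}{(\log q)^s}
\]
converges or diverges.
\end{theorem}

Thus, for almost every $\bm\xi\in\cM$, there are infinitely many $\bp\in\cP$ with
\[
\big|p_i-\xi_i|\bp|\big|<|\bp|^{(k-2)/(s-2)}(\log|\bp|)^{(s-1)/(s-2)}\qquad(1\le i\le s),
\]
and this fails for almost every $\bm\xi$ if either exponent is decreased. When $k=2$, these intervals are barely longer than the average gap between primes. The same argument gives a law for the Hausdorff measures $\mathcal H^\nu$ and a statement that holds at every large height.

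\begin{theorem}\label{thm2}
Let $F$ be as in Theorem \ref{thm1}, and let $0<\nu<s-2$. Then $\mathcal H^\nu(\mathcal A(\psi))$ is zero or infinite according as $\sum_{q\ge2}q^{s-k-1}(\log q)^{-s}\psi(q)^\nu$ converges or diverges. In particular, when $\psi(q)=q^{-\kappa}$ with $\kappa\ge(s-k)/(s-2)$, the set $\mathcal A(\psi)$ has Hausdorff dimension $(s-k)/\kappa$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $F$ be as in Theorem \ref{thm1}. There is a constant $c=c(F)>0$ with the following property. If $\mathcal U\subseteq\cM$ is open and $X\ge X_0(\mathcal U)$, then the points $\bm\xi\in\mathcal U$ for which
\[
|\bm\xi-\widehat\bp|<X^{-(s-k)/(s-2)}(\log X)^{s/(s-2)}
\]
for some $\bp\in\cP$ with $X<|\bp|\le2X$ form a set of measure at least $c\mu(\mathcal U)$.
\end{theorem}

These theorems say nothing about any individual point $\bm\xi$, and we have not tried to minimize the number of variables.

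\medskip
{\bf Notation.}
We put $d=s-2$, $L=\log X$ and $e(x)=\exp(2\pi ix)$. We write $\|x\|$ for the distance from $x$ to the nearest integer, and $\omega(D)$ for the number of prime factors of $D$. A \emph{box} is a product of intervals. A binary form $f$ is identified with its vector of coefficients, whose norm is $|f|$. We let $\Phi$ be the symmetric $k$-linear form with $\Phi(\bx,\dots,\bx)=k!F(\bx)$; its coefficients are integers.

A \emph{cap} is a set $\cB=\{\bm\xi\in\cM:|\bm\xi-\bm\xi_0|<r\}$ with $\bm\xi_0\in\cM$, and $2\cB$ is the concentric cap of radius $2r$. We call $\cB$ \emph{admissible} if all the coordinates of $\bm\xi_0$ exceed $4r$ and $r\le r_0$, where $r_0$ is small in terms of $F$. In that case $\mu(\cB)\asymp\mu(2\cB)\asymp r^d$. Implied constants may depend on $F$, but they depend on $\cB$ only when a subscript says so. The number $X$ is always sufficiently large in terms of $F$ and $\cB$. Finally, we set
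\begin{equation}\label{eq:param}
\delta=k^{-2}2^{-k-7},\qquad R=X^{\delta},\qquad U=R^{6k}.
\end{equation}

\section{Outline of the proof}\label{sec:outline}

The lower bound for primes that we need concerns fixed regions only. Let $\mathfrak B$ be a fixed box whose closure lies in $(0,1)^s$. Liu and Zhao \cite[Theorem 1.2 and the remarks after it]{LZ} proved that when $s\ge k^24^{k+2}$ and $P\to\infty$, one has
\begin{equation}\label{eq:LZ}
\sum_{\bp\in\cP\cap P\mathfrak B}(\log p_1)\cdots(\log p_s)=\big(\mathfrak S_F\,\mathfrak I_F(\mathfrak B)+o(1)\big)P^{s-k}.
\end{equation}
Here $\mathfrak S_F>0$ when $F$ is locally soluble. The singular integral $\mathfrak I_F(\mathfrak B)$ is the usual real density, that is, the integral of $|\nabla F|^{-1}$ over $\mathfrak B\cap\{F=0\}$.

Let $\cB$ be an admissible cap with centre $\bm\xi_0$ and radius $r$, and write
\[
\cP(X;\cB)=\big\{\bp\in\cP: X<|\bp|\le2X,\ \widehat\bp\in\cB\big\},\qquad \Delta(X)=\big(X^{s-k}L^{-s}\big)^{-1/d}.
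\]
We take $P=3X$ in \eqref{eq:LZ} and approximate the region $1/3<|\bx|\le2/3$, $|\widehat\bx-\bm\xi_0|<r$ from inside and outside by finite unions of boxes. This gives
\begin{equation}\label{eq:count}
\#\cP(X;\cB)\asymp r^d\Delta(X)^{-d}.
\end{equation}
Thus $\Delta(X)$ is the mean spacing of the points $\widehat\bp$. Our task is to show that they do not cluster at that scale.

\begin{proposition}\label{prop1}
Let $\cB$ be an admissible cap of radius $r$, and let $L\le Y\le R$. The number of pairs $\bp,\bp'\in\cP(X;\cB)$ with $0<|\widehat\bp-\widehat{\bp'}|\le Y/X$ is
\[
\ll r^dX^{s-2k+2}Y^dL^{-2s}+X^{s-k-\delta}.
\]
\end{proposition}

An asymptotic formula here would require information on primes in intervals of length $Y$. Since an upper bound suffices, we may replace the primes by sieve weights. Sieve bounds play a similar role in the overlap estimates of Harman \cite{Har88} and Jones \cite{Jones}.

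\subsection{The close pairs}
Let $\Lambda$ be the set of numbers $1/2+iY/X$, $i\in\mathbb Z$, that lie in $[1/2,2]$. Given a pair counted in Proposition \ref{prop1}, we choose $\lambda\in\Lambda$ within $Y/X$ of $|\bp'|/|\bp|$. Then
\begin{equation}\label{eq:close}
|\bp'-\lambda\bp|\le4Y.
\end{equation}
Let $N_\lambda$ be the number of non-proportional pairs $\bp,\bp'\in\cP(X;\cB)$ that satisfy \eqref{eq:close}.

For fixed $\lambda$, the image of $\mathbb Z^2$ under the map $(t,t')\mapsto(t/X,(t'-\lambda t)/Y)$ is a lattice of determinant $(XY)^{-1}$. Choose a basis of this lattice that realizes its successive minima $A^{-1}\le B^{-1}$. Let $(u,u')$ and $(v,v')$ be the corresponding vectors of $\mathbb Z^2$, with signs chosen so that $uv'-u'v=1$. We have
\begin{equation}\label{eq:AB}
AB\asymp XY,\qquad Y\ll B\le A\ll X,\qquad |u|,|u'|\le 3X/A,\qquad |v|,|v'|\le3X/B.
\end{equation}
The first relation is Minkowski's theorem, and $B\gg Y$ because the images of $(1,0)$ and $(0,1)$ have length $O(1/Y)$. Also $|u'-\lambda u|\le Y/A<1/2$, so $uu'\ne0$.

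We now make the unimodular substitution
\begin{equation}\label{eq:subst}
\bx=u\ba+v\bb,\qquad \bx'=u'\ba+v'\bb,
\end{equation}
under which $\bb=u\bx'-u'\bx$. The normalized variables $\bm\zeta=\bx/X$ and $\bm\eta=(\bx'-\lambda\bx)/Y$ satisfy
\begin{equation}\label{eq:M}
\begin{pmatrix}\zeta_i\\ \eta_i\end{pmatrix}=M\begin{pmatrix}a_i/A\\ b_i/B\end{pmatrix},\qquad
M=\begin{pmatrix}Au/X&Bv/X\\ A(u'-\lambda u)/Y&B(v'-\lambda v)/Y\end{pmatrix}.
\end{equation}
The columns of $M$ are unit vectors and $\det M\asymp1$, so $M$ and $M^{-1}$ have bounded entries. Hence the pairs counted by $N_\lambda$ have $|\ba|\ll A$ and $0<|\bb|\ll B$. In other words, \eqref{eq:subst} turns the thin region \eqref{eq:close} into one comparable to a box. We treat long and short boxes separately, in \S\ref{sec:long} and \S\ref{sec:short}.

\begin{proposition}\label{prop2}
If $B\ge U$, then $N_\lambda\ll r^dX^{s-2k+1}Y^{s-1}L^{-2s}$.
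\end{proposition}

\begin{proposition}\label{prop3}
If $B<U$, then $N_\lambda\ll X^{s-2k+5/4}Y^sU^{5k^2}+X^{s-k}U^{-8}$.
\end{proposition}

Proposition \ref{prop1} follows from these. Since $\#\Lambda\ll X/Y$, the values of $\lambda$ with $B\ge U$ contribute the first term of its bound. When $B<U$, we deduce from \eqref{eq:AB} and $Y\ge L$ that
\begin{equation}\label{eq:short}
|u|,|u'|\le U,\qquad A\ge X/U,\qquad |\lambda-u'/u|\le UY/X.
\end{equation}
There are therefore $O(U^3)$ such $\lambda$. As $Y^2U^{5k^2+3}\le U^{6k^2}\le X^{1/4}$, they contribute
\[
\ll X^{s-2k+3/2}Y^d+X^{s-k}U^{-5},
\]
which is acceptable for large $X$. \qed

\subsection{Proof of the theorems}
We apply Proposition \ref{prop1} with $Y=c_0X\Delta(X)$, where $0<c_0\le1$ is a constant. Then $Y=c_0(X^{k-2}L^s)^{1/d}$ lies in the permitted range, and the number of close pairs is $\ll c_0^dr^d\Delta(X)^{-d}+X^{s-k-\delta}$. Distinct prime vectors have distinct directions, apart from the $O(X)$ vectors whose coordinates are all equal. We discard the latter vectors and all members of close pairs. If $c_0$ is small in terms of $F$, then by \eqref{eq:count} we are left with a set $\mathcal T(X)$ of directions of vectors in $\cP(X;\cB)$ such that
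\begin{equation}\label{eq:T}
\#\mathcal T(X)\asymp r^d\Delta(X)^{-d},\qquad |\bm\xi-\bm\xi'|>c_0\Delta(X)\quad\text{for distinct }\bm\xi,\bm\xi'\in\mathcal T(X).
\end{equation}
The caps of radius $c_0\Delta(X)/2$ about these points are disjoint, lie in $2\cB$, and have total measure $\gg\mu(2\cB)$. By Vitali's covering lemma, an open set $\mathcal U$ contains finitely many disjoint caps $2\cB$, with $\cB$ admissible, of total measure $\gg\mu(\mathcal U)$. This proves Theorem \ref{thm3}.

Next, suppose that $0<\nu\le d$ and that $\sum q^{s-k-1}(\log q)^{-s}\psi(q)^\nu$ converges. Then $\psi(q)\to0$. By \eqref{eq:count} and the monotonicity of $\psi$, the sum of $\psi(|\bp|)^\nu$ over $\bp\in\cP$ with $\widehat\bp\in\cB$ is finite. Hence $\mathcal H^\nu(\mathcal A(\psi)\cap\cB)=0$. Countably many admissible caps cover $\cM$, so the convergence cases of Theorems \ref{thm1} and \ref{thm2} follow.

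The divergence case of Theorem \ref{thm1} follows from \eqref{eq:T} by the argument used for ubiquitous systems (see \cite{BDV}). For large $j$, put
\[
\Delta_j=\Delta(2^j),\qquad \psi_j=\min\big(\psi(2^{j+1}),c_0\Delta_j/2\big),\qquad \theta_j=(\psi_j/\Delta_j)^d.
\]
The divergence of the series implies that $\sum_j\theta_j=\infty$. Let $E_j$ be the union of the caps of radius $\psi_j$ about the points of $\mathcal T(2^j)$. Then $\mu(E_j)\asymp r^d\theta_j$ and $\limsup E_j\subseteq\mathcal A(\psi)\cap2\cB$. When $i<j$, the separation in \eqref{eq:T} shows that a cap of $E_i$ meets $\ll1+(\psi_i/\Delta_j)^d$ caps of $E_j$. Thus
\[
\mu(E_i\cap E_j)\ll r^d\big(\theta_i\theta_j+(\Delta_j/\Delta_i)^d\theta_j\big).
\]
Since $\sum_{i<j}(\Delta_j/\Delta_i)^d\ll1$, the divergence form of the Borel--Cantelli lemma \cite[Lemma 2.3]{HarBook} yields
\[
\mu\big(\mathcal A(\psi)\cap2\cB\big)\ge\limsup_{J\to\infty}\frac{\big(\sum_{j\le J}\mu(E_j)\big)^2}{\sum_{i,j\le J}\mu(E_i\cap E_j)}\gg r^d\gg\mu(2\cB).
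\]
The implied constant does not depend on $\cB$. Hence the complement of $\mathcal A(\psi)$ has no point of density, and so it is null.

Finally, suppose that the series in Theorem \ref{thm2} diverges. We may assume that $\psi(q)\to0$, since otherwise we can replace $\psi(q)$ by $q^{-1/s}$. By Theorem \ref{thm1}, $\mathcal A(\psi^{\nu/d})$ has full measure. We now use the mass transference principle of Beresnevich and Velani \cite[Theorem 3]{BV}. It applies to a sequence of balls with radii $r_i\to0$ in a compact metric space in which small balls of radius $t$ have $\mathcal H^d$-measure $\asymp t^d$. If the concentric balls of radii $r_i^{\nu/d}$ have a limsup set of full $\mathcal H^d$-measure, then the original balls have a limsup set of infinite $\mathcal H^\nu$-measure. Taking the space to be the closure of an admissible cap, we obtain $\mathcal H^\nu(\mathcal A(\psi))=\infty$. \qed

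\section{The exponential sums}\label{sec:weyl}

Let $\Psi$ be a symmetric $m$-linear form on $\mathbb C^s$, with $m\ge2$. We write $\rho(\Psi)$ for the codimension in $\mathbb C^{s(m-1)}$ of the variety
\[
\mathcal Z(\Psi)=\big\{(\bh_1,\dots,\bh_{m-1}):\Psi(\bh_1,\dots,\bh_{m-1},\cdot)=0\big\}.
\]
When $k\ge3$, we abbreviate $\rho(\Phi(\bb,\cdot,\dots,\cdot))$ to $\rho(\bb)$.

\begin{lemma}\label{lem:rank}
We have $\rho(\Phi)\ge s$. If $k\ge3$, then $\rho(\bb)\ge1$ for all $\bb\ne\mathbf 0$. Moreover, for $T\ge1$ and any integer $\rho\ge1$, there are $O(T^\rho)$ vectors $\bb\in\mathbb Z^s$ with $|\bb|\le T$ and $\rho(\bb)\le\rho$.
\end{lemma}

\begin{proof}
The linear form $\Phi(\bb,\dots,\bb,\cdot)$ has coefficient vector $(k-1)!\nabla F(\bb)$, which vanishes only when $\bb=\mathbf 0$. This gives the second claim. It also shows that the cone $\mathcal Z(\Phi)$ meets the $s$-dimensional diagonal only at the origin, whence $\dim\mathcal Z(\Phi)\le s(k-2)$. This is the first claim.

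The set of $\bb\in\mathbb C^s$ with $\rho(\bb)\le\rho$ is constructible, and the fibres of $\mathcal Z(\Phi)$ over it have dimension at least $s(k-2)-\rho$. Its Zariski closure therefore has dimension at most $\rho$, and the last claim follows.
\end{proof}

The next lemma is Birch's form of Weyl's inequality \cite{Birch}, adapted to boxes with unequal sides as in the work of Schindler \cite{Sch}.

\begin{lemma}\label{lem:weyl}
Let $m\ge2$, $0\le j\le m$, $2\le Q\le B\le A$ and $\alpha\in\mathbb R$. Let $\Psi$ be a symmetric $m$-linear form with integer coefficients of size at most $H$. Let $\phi(\ba,\bb)$ be a real polynomial of degree at most $m$. Suppose that differencing $\phi$ with steps $\bh_1,\dots,\bh_j$ in $\bb$ and steps $\bh_{j+1},\dots,\bh_m$ in $\ba$ gives $\alpha\Psi(\bh_1,\dots,\bh_m)$. Let $W$ be a smooth function of compact support on $\mathbb R^{2s}$, and let $\mathcal I$ be any box. Then either
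\begin{equation}\label{eq:weyl1}
\sum_{(\ba,\bb)\in\mathcal I}W(\ba/A,\bb/B)e(\phi(\ba,\bb))\ll(AB)^s(\log A)^sQ^{-2^{1-m}\rho(\Psi)},
\end{equation}
or there is an integer $q$ with
\begin{equation}\label{eq:weyl2}
1\le q\ll HQ^{m-1},\qquad \|q\alpha\|\ll Q^{m-1}A^{j-m}B^{-j}.
\end{equation}
The implied constants depend only on $s$, $m$, and bounds for the support of $W$ and for its derivatives of order at most $2s+2$.
\end{lemma}

\begin{proof}
We may assume that the sides of $\mathcal I$ are $O(A)$ in the variables $\ba$ and $O(B)$ in the variables $\bb$. Fourier inversion then removes $W$ and adds linear terms to $\phi$, which do not affect the hypothesis. After enlarging $A$ and $B$ by a constant factor, we may take the sides to be less than $A$ and $B$. Call the resulting sum $S$, and put $T_i=B$ for $i\le j$ and $T_i=A$ for $i>j$.

We difference $m-1$ times in the prescribed order, using Cauchy's inequality, and then sum the remaining linear phase over the variable that belongs to the last step. With $\mathbf e_1,\dots,\mathbf e_s$ the standard basis, this gives
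\[
\bigg(\frac{|S|}{(AB)^s}\bigg)^{2^{m-1}}\ll(T_1\cdots T_{m-1})^{-s}\sum_{|\bh_i|_\infty<T_i}\ \prod_{l=1}^s\min\Big(1,\frac1{T_m\|\alpha\Psi(\bh_1,\dots,\bh_{m-1},\mathbf e_l)\|}\Big).
\]
By the box principle (see \cite[Lemma 13.2]{Dav}), the last sum is $\ll(\log A)^sN$. Here $N$ counts the tuples with $|\bh_i|_\infty<T_i$ for which $\|\alpha\Psi(\bh_1,\dots,\bh_{m-1},\mathbf e_l)\|<T_m^{-1}$ for all $l$.

We now use Davenport's shrinking lemma \cite[Lemma 12.6]{Dav}. Let $\mathcal L_1,\dots,\mathcal L_s$ be real linear forms with a symmetric matrix, let $T\ge2$, and let $0<\varepsilon\le T^{-1}$. The lemma states that the number of $\bh\in\mathbb Z^s$ with $|\bh|_\infty<T$ and $\|\mathcal L_l(\bh)\|<\varepsilon$ for all $l$ decreases by a factor at most $O(t^{-s})$ when both $T$ and $\varepsilon$ are multiplied by $t\in(0,1]$. Since $T_i\le T_m$, we may apply this to $\bh_1,\dots,\bh_{m-1}$ in turn, with $t=Q/T_i$. We get
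\[
N\ll(T_1\cdots T_{m-1})^sQ^{-s(m-1)}N',
\]
where $N'$ counts the tuples with $|\bh_i|_\infty<Q$ and
\[
\|\alpha\Psi(\bh_1,\dots,\bh_{m-1},\mathbf e_l)\|<Q^{m-1}(T_1\cdots T_m)^{-1}\qquad(1\le l\le s).
\]
If one of the integers $\Psi(\bh_1,\dots,\bh_{m-1},\mathbf e_l)$ occurring here is nonzero, its absolute value satisfies \eqref{eq:weyl2}. Otherwise all the tuples lie on $\mathcal Z(\Psi)$. This variety is defined by $s$ equations of degree $m-1$, so $N'\ll Q^{s(m-1)-\rho(\Psi)}$ uniformly in $\Psi$. This gives \eqref{eq:weyl1}.
\end{proof}

The lemma also applies to sums over $\ba$ alone, with $A^s$ in place of $(AB)^s$: take $j=0$ and $\phi$ independent of $\bb$. We shall use it several times with $\Psi=\Phi$ and $Q=R^{1/k^2}$. In that case, Lemma \ref{lem:rank} and the hypothesis on $s$ give
\begin{equation}\label{eq:saving}
L^sQ^{-2^{1-k}\rho(\Phi)}\le L^sX^{-4k^2}\le X^{-3k^2}.
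\end{equation}

\section{The long boxes}\label{sec:long}

In this section, we suppose that $B\ge U$ and prove Proposition \ref{prop2}. We sort the pairs $(\ba,\bb)$ according to the integral binary form
\[
F(t_1\ba+t_2\bb)=\sum_{j=0}^kF_j(\ba,\bb)t_1^{k-j}t_2^j.
\]
We first bound the number of prime pairs that represent a given binary form. We then sum over the binary forms that vanish at $(u,v)$ and $(u',v')$. Representations of forms by forms were studied by Brandes \cite{Bra}, and sieves have been combined with Birch's method by Magyar and Titichetrakun \cite{MT}, among others.

Fix a smooth function $w:\mathbb R^{2s}\to[0,1]$ that equals $1$ on the first of the following regions and is supported in the second:
\begin{gather*}
1\le|\bm\zeta|\le2,\quad|\widehat{\bm\zeta}-\bm\xi_0|\le r,\quad|\bm\eta|\le4;\\
1/2\le|\bm\zeta|\le3,\quad|\widehat{\bm\zeta}-\bm\xi_0|\le2r,\quad|\bm\eta|\le5.
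\end{gather*}
Define $W$ by $W(\ba/A,\bb/B)=w(\bm\zeta,\bm\eta)$, using \eqref{eq:M}. Uniformly in $\lambda$, the function $W$ is supported in a ball of radius $O(1)$, and its derivatives of any fixed order are $O_\cB(1)$.

For squarefree $D$, let $\chi_D(\ba,\bb)$ be the indicator function of the condition $D\mid x_1\cdots x_sx_1'\cdots x_s'$, where $\bx,\bx'$ are given by \eqref{eq:subst}. Given an integral binary form $f=\sum_jn_jt_1^{k-j}t_2^j$, put
\[
N(f;D)=\sum_{F(t_1\ba+t_2\bb)=f}W(\ba/A,\bb/B)\chi_D(\ba,\bb).
\]
We assume throughout that $D^{2s}\le R$. We also write
\[
P_j=A^{k-j}B^j,\qquad Z=(AB)^s(P_0\cdots P_k)^{-1}=(AB)^{s-k(k+1)/2},
\]
and we set $g^*(t_1,t_2)=g(t_1/A,t_2/B)$ for any binary form $g$. By orthogonality,
\[
N(f;D)=\int_{(\mathbb R/\mathbb Z)^{k+1}}S(\bm\alpha)e(-\bm\alpha\cdot\mathbf n)\,d\bm\alpha,\qquad
S(\bm\alpha)=\sum_{\ba,\bb}W\Big(\frac\ba A,\frac\bb B\Big)\chi_D(\ba,\bb)e\Big(\sum_{j=0}^k\alpha_jF_j(\ba,\bb)\Big).
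\]
The set of major arcs $\mathfrak M$ is the union of the boxes
\[
|\alpha_j-m_j/q|\le R/P_j\quad(0\le j\le k),
\]
where $q\le R$, $\mathbf m$ runs modulo $q$, and $\gcd(m_0,\dots,m_k,q)=1$. These boxes are disjoint because $P_j\ge U^2$. We let $\mathfrak m$ be the complement of $\mathfrak M$.

\subsection{The minor arcs}
The function $\chi_D$ is a linear combination of $D^{2s}$ additive characters modulo $D$, with coefficients of modulus at most $1$. These characters add only linear terms to the phase. Differencing $\sum_i\alpha_iF_i$ with $j$ steps in $\bb$ and $k-j$ steps in $\ba$ gives $\alpha_j\Phi$. We may thus apply Lemma \ref{lem:weyl} for each $j$, with $Q=R^{1/k^2}$.

If \eqref{eq:weyl2} holds for every $j$, then the $k+1$ denominators have a least common multiple $\ll Q^{k^2-1}$, and so $\bm\alpha\in\mathfrak M$. Hence, by \eqref{eq:saving},
\begin{equation}\label{eq:minor}
S(\bm\alpha)\ll_\cB R(AB)^sX^{-3k^2}\ll ZR^{-1}\qquad(\bm\alpha\in\mathfrak m).
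\end{equation}

\subsection{The major arcs}
Define
\begin{gather*}
S_D(q,\mathbf m)=(qD)^{-2s}\sum_{\ba,\bb\bmod qD}\chi_D(\ba,\bb)e\Big(\frac1q\sum_{j}m_jF_j(\ba,\bb)\Big),\\
I(\bm\gamma)=\int_{\mathbb R^{2s}}W(\ba,\bb)e\Big(\sum_j\gamma_jF_j(\ba,\bb)\Big)\,d\ba\,d\bb.
\end{gather*}

\begin{lemma}\label{lem:decay}
We have $I(\bm\gamma)\ll_\cB(1+|\bm\gamma|)^{-k-5}$. If $\gcd(m_0,\dots,m_k,q)=1$, then $S_D(q,\mathbf m)\ll D^{2s}q^{-k-5}$. When $D$ is prime, the factor $D^{2s}$ may be omitted.
\end{lemma}

\begin{proof}
We may assume that $|\bm\gamma|$ and $q$ are large. Note that $2^{1-k}s/k^2>k+6$.

For the integral, put $T=|\bm\gamma|^{k+6}$. The sum of $W(\ba/T,\bb/T)e\big(T^{-k}\sum_j\gamma_jF_j(\ba,\bb)\big)$ over $\mathbb Z^{2s}$ equals $T^{2s}\big(I(\bm\gamma)+O_\cB(|\bm\gamma|/T)\big)$. We apply Lemma \ref{lem:weyl} to this sum with both lengths equal to $T$, with $Q=|\bm\gamma|^{1/k}$, and with $j$ chosen to maximize $|\gamma_j|$. For $1\le q'\ll Q^{k-1}$, we have $\|q'\gamma_jT^{-k}\|\gg Q^kT^{-k}$. Thus \eqref{eq:weyl2} fails, and \eqref{eq:weyl1} gives the claim.

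For the complete sum, we expand $\chi_D$ in additive characters. A character that is not periodic modulo $q$ contributes nothing. For each of the others, we apply Lemma \ref{lem:weyl} to the box $[1,q^2]^{2s}$ with $Q=q^{1/k^2}$. We choose $j$ so that the reduced denominator of $m_j/q$ is at least $q^{1/(k+1)}$. As $(k-1)/k^2<1/(k+1)$, we have $\|q'm_j/q\|\ge1/q$ for $1\le q'\ll Q^{k-1}$. So \eqref{eq:weyl2} fails again, and each character contributes $O(q^{-k-5})$ times the modulus of its coefficient. Finally, the identity
\begin{equation}\label{eq:chi}
\chi_p=1-\prod_{i=1}^s(1-\mathbf 1_{p\mid x_i})(1-\mathbf 1_{p\mid x_i'})
\end{equation}
shows that when $D=p$, the moduli of the coefficients have sum at most $4^s$.
\end{proof}

Suppose that $\alpha_j=m_j/q+\gamma_j/P_j$, with $q\le R$ and $|\gamma_j|\le R$. The function
\[
W(\ba/A,\bb/B)\,e\Big(\sum_j\gamma_jF_j(\ba/A,\bb/B)\Big)
\]
has gradient $O_\cB(R/B)$. Splitting $S(\bm\alpha)$ into residue classes modulo $qD$, we therefore obtain
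\[
S(\bm\alpha)=(AB)^s\big(S_D(q,\mathbf m)I(\bm\gamma)+O_\cB(R^3/B)\big).
\]
The measure of $\mathfrak M$ is $\ll R^{2k+3}(P_0\cdots P_k)^{-1}$, and $B\ge R^{6k}\ge R^{2k+7}$. Hence the error term contributes $O_\cB(ZR^{-1})$ to $N(f;D)$. By Lemma \ref{lem:decay}, we can complete the sum over $q$ and the integral over $\bm\gamma$ at the same cost. Together with \eqref{eq:minor}, this gives
\begin{equation}\label{eq:asymp}
N(f;D)=Z\big(\mathfrak S(f;D)\mathfrak J(f^*)+O_\cB(R^{-1})\big)
\end{equation}
uniformly in $f$, where
\[
\mathfrak S(f;D)=\sum_{q=1}^\infty\sum_{\substack{\mathbf m\bmod q\\ \gcd(\mathbf m,q)=1}}S_D(q,\mathbf m)e(-\mathbf m\cdot\mathbf n/q),\qquad
\mathfrak J(\by)=\int_{\mathbb R^{k+1}}I(\bm\gamma)e(-\bm\gamma\cdot\by)\,d\bm\gamma.
\]
By Fourier inversion, $\mathfrak J$ is the density of the image of the measure $W\,d\ba\,d\bb$ under the map $(F_0,\dots,F_k)$. In particular, $\mathfrak J\ge0$. By Lemma \ref{lem:decay}, $\mathfrak J$ is Lipschitz with constant $O_\cB(1)$.

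\subsection{The sieve}
Let $q_0$ be a multiple of $D$. The terms of $\mathfrak S(f;D)$ with $q\mid q_0$ add up to $q_0^{k+1}$ times the proportion of $(\ba,\bb)$ modulo $q_0$ for which $\chi_D=1$ and $F_j\equiv n_j\pmod{q_0}$ for all $j$. Hence, by the Chinese remainder theorem,
\[
\mathfrak S(f;D)=\prod_{p\nmid D}\sigma_p\prod_{p\mid D}\sigma_p',\qquad 0\le\sigma_p'\le\sigma_p,
\]
where $\sigma_p$ and $\sigma_p'$ are the subseries of $\mathfrak S(f;1)$ and $\mathfrak S(f;p)$ over $q=1,p,p^2,\dots$. Since \eqref{eq:subst} is unimodular, \eqref{eq:chi} shows that the mean of $\chi_p$ is $1-(1-1/p)^{2s}$. Lemma \ref{lem:decay} now gives, uniformly in $f$,
\[
\sigma_p=1+O(p^{-4}),\qquad\sigma_p'=2s/p+O(p^{-2}).
\]
Thus $0\le\mathfrak S(f;1)\ll1$, and there is a $p_0=p_0(F)$ such that for all $p>p_0$,
\[
g(p):=\sigma_p'/\sigma_p=2s/p+O(p^{-2}),\qquad 0<g(p)\le1/2.
\]
Extending $g$ multiplicatively, we have $\mathfrak S(f;D)=g(D)\mathfrak S(f;1)$ when $D$ has no prime factor $p\le p_0$.

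We sift by the primes $p_0<p<z$, where $z=R^{1/(4s)}$. Selberg's sieve \cite[Theorem 3.2 and Lemma 4.1]{HR} applies to a non-negative sequence whose mass on the multiples of $D$ is $g(D)\mathcal X+r_D$, with $g$ as above. It bounds the sifted mass by
\[
\ll\mathcal X\prod_{p_0<p<z}(1-g(p))+\sum_{D<z^2}3^{\omega(D)}|r_D|,
\]
where $D$ runs over squarefree products of the sifting primes. Formula \eqref{eq:asymp} is available for all these $D$, and the product is $\ll L^{-2s}$. A pair counted by $N_\lambda$ has weight $1$, and its coordinates are primes exceeding $rX>z$. Hence the number $N_\lambda(f)$ of such pairs with $F(t_1\ba+t_2\bb)=f$ satisfies
\begin{equation}\label{eq:sieved}
N_\lambda(f)\ll Z\big(\mathfrak J(f^*)L^{-2s}+O_\cB(R^{-1/2})\big).
\end{equation}

\subsection{Proof of Proposition \ref{prop2}}
If $N_\lambda(f)\ne0$, then $|f^*|\le C$ for a constant $C=C(F)$, and $f(u,v)=f(u',v')=0$. By Gauss's lemma,
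\begin{equation}\label{eq:factor}
f=\ell\ell'h,\qquad \ell=vt_1-ut_2,\qquad\ell'=v't_1-u't_2,
\end{equation}
where $h$ is an integral form of degree $k-2$. Let $\mathcal F$ be the set of forms \eqref{eq:factor} with $|f^*|\le C$.

Let $\mathbf r_1,\mathbf r_2$ be the rows of $M$; both have length $\asymp1$. We have
\begin{equation}\label{eq:rows}
(Au,Bv)=X\mathbf r_1,\qquad(Au',Bv')=\lambda X\mathbf r_1+Y\mathbf r_2.
\end{equation}
Hence $|\ell^*|\asymp|\ell'^*|\asymp X/(AB)\asymp Y^{-1}$. The norm of a product of binary forms of bounded degree is comparable to the product of their norms, so $|f^*|\asymp Y^{-2}|h^*|$. It follows that for $t\ge Y^{-2}$, the number of forms \eqref{eq:factor} with $|f^*|\le t$ is
\begin{equation}\label{eq:forms}
\ll\prod_{j=0}^{k-2}\big(tY^2A^{k-2-j}B^j\big)=t^{k-1}K,\qquad K=Y^{2k-2}(AB)^{(k-1)(k-2)/2}.
\end{equation}
In particular, $\#\mathcal F\ll K$.

Put $\tau=Y^{-2}$, and let $\mathcal V\subset\mathbb R^{k+1}$ be the union of the balls of radius $\tau$ about the points $f^*$, $f\in\mathcal F$. The forms \eqref{eq:factor} make up a group, so by \eqref{eq:forms} no point lies in more than $O(\tau^{k-1}K)$ of these balls. Also, $\mathfrak J(f^*)$ differs by $O_\cB(\tau)$ from the mean of $\mathfrak J$ over the ball about $f^*$. Therefore
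\begin{equation}\label{eq:sumJ}
\sum_{f\in\mathcal F}\mathfrak J(f^*)\ll K\tau^{-2}\int_{\mathcal V}\mathfrak J(\by)\,d\by+O_\cB(K\tau).
\end{equation}

The integral in \eqref{eq:sumJ} is the integral of $W$ over the real points $(\ba,\bb)$ for which the binary form $G=F(t_1\ba+t_2\bb)$ lies within $\tau$ of some $f^*$ with $f\in\mathcal F$. Let $(\bm\zeta,\bm\eta)$ be the image of such a point under $M$. Then
\[
G(\mathbf r_1)=F(\bm\zeta),\qquad \mathbf r_2\cdot\nabla G(\mathbf r_1)=\bm\eta\cdot\nabla F(\bm\zeta).
\]
By \eqref{eq:rows}, the form $f^*$ vanishes at $\mathbf r_1$ and at $\mathbf r_1+Y(\lambda X)^{-1}\mathbf r_2$. Since $|f^*|\le C$, Taylor's formula gives $\mathbf r_2\cdot\nabla f^*(\mathbf r_1)\ll Y/X\le\tau$. Hence
\[
F(\bm\zeta)\ll\tau,\qquad\bm\eta\cdot\nabla F(\bm\zeta)\ll\tau.
\]
On the support of $w$ we have $|\nabla F(\bm\zeta)|\gg1$, so for each $\bm\zeta$ the second condition confines $\bm\eta$ to a set of measure $O(\tau)$. The range of $\bm\zeta$ is covered by $O(1/r)$ balls of radius $r$. On each of them some partial derivative of $F$ is $\gg1$ in absolute value, because $r\le r_0$. The first condition thus confines $\bm\zeta$ to a set of measure $O(\tau r^{s-2})$. As $\det M\asymp1$, the integral in \eqref{eq:sumJ} is $O(\tau^2r^d)$.

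We now sum \eqref{eq:sieved} over $f\in\mathcal F$. Since $\tau\le L^{-2}$, we find that for large $X$,
\[
N_\lambda\ll ZKL^{-2s}\big(r^d+O_\cB(\tau+L^{2s}R^{-1/2})\big)\ll r^dZKL^{-2s}.
\]
Finally, $ZK=(AB)^{s-2k+1}Y^{2k-2}\asymp X^{s-2k+1}Y^{s-1}$. \qed

\section{The short boxes}\label{sec:short}

It remains to prove Proposition \ref{prop3}. We suppose that $B<U$, so that \eqref{eq:short} holds. The range of $\bb$ may now be too short for Weyl differencing. However, we can afford to lose a power of $X$, so we ignore primality and fix $\bb\ne\mathbf 0$ with $|\bb|\ll B$.

Write $\bx=u\ba+v\bb$. Since $u\bx'=u'\bx+\bb$, the equations $F(\bx)=F(\bx')=0$ imply that
\begin{equation}\label{eq:system}
F(\bx)=0,\qquad G_\bb(\ba):=F(u'\bx+\bb)-F(u'\bx)=0.
\end{equation}
The polynomial $G_\bb$ has integer coefficients and degree $k-1$. Its $(k-1)$-fold difference is
\[
(uu')^{k-1}\Phi(\bb,\bh_1,\dots,\bh_{k-1}).
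\]
Let $N(\bb)$ be the number of solutions of \eqref{eq:system} with $|\ba|_\infty\le C'A$, where $C'=C'(F)$ is large enough that $N_\lambda\le\sum_\bb N(\bb)$. Then
\[
N(\bb)\le\int_0^1\!\!\int_0^1|S_\bb(\alpha,\beta)|\,d\beta\,d\alpha,\qquad S_\bb(\alpha,\beta)=\sum_{|\ba|_\infty\le C'A}e\big(\alpha F(\bx)+\beta G_\bb(\ba)\big).
\]
As in the work of Browning and Heath-Brown \cite{BHB} on forms of differing degrees, we deal with the higher degree first.

Let $\mathfrak N$ be the set of $\alpha\in[0,1]$ such that $\|qu^k\alpha\|\le RA^{-k}$ for some positive integer $q\le R$. Its measure is $\ll R^2A^{-k}$. The $k$-fold difference of the phase of $S_\bb$ is $\alpha u^k\Phi$, so Lemma \ref{lem:weyl} and \eqref{eq:saving} give
\begin{equation}\label{eq:offN}
S_\bb(\alpha,\beta)\ll A^sX^{-3k^2}\qquad(\alpha\notin\mathfrak N).
\end{equation}

\begin{lemma}\label{lem:beta}
If $\alpha\in\mathfrak N$, then
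\[
\int_0^1|S_\bb(\alpha,\beta)|\,d\beta\ll A^s\big(U^{4k^2}X^{5/4-k}+L^sU^{-10\rho(\bb)}\big).
\]
When $k=2$, the second term is absent.
\end{lemma}

\begin{proof}
We can write $\alpha=m/q_1+\theta$, where $q_1=q|u|^k\le RU^k$ and $|\theta|\le RA^{-k}\le RU^kX^{-k}$. Put $P=XU^{-4k}$, so that $q_1P\le A$. We split the range of $\ba$ into $O((A/P)^s)$ pieces of the form $\ba=\ba_0+q_1\by$, where $\by$ runs over the integer points of a box in $[0,P]^s$.

On each piece, $e(mF(\bx)/q_1)$ is constant. Since $|\bx|\ll X$, the derivatives of order $i\ge1$ of $\theta F(\bx)$ with respect to $\by/P$ are
\[
\ll|\theta|X^k\big(|u|q_1P/X\big)^i\le RU^k\big(RU^{1-3k}\big)^i\le1.
\]
Hence, up to a factor of modulus $1$, the sum over a piece has the form
\begin{equation}\label{eq:piece}
\sum_\by W_1(\by/P)e\big(\beta G_\bb(\ba_0+q_1\by)\big),
\end{equation}
where $W_1$ is independent of $\beta$ and has bounded support and bounded derivatives.

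Suppose first that $k\ge3$. The $(k-1)$-fold difference of the phase in \eqref{eq:piece} is $\beta n\Phi(\bb,\cdot,\dots,\cdot)$, where $n=(q_1uu')^{k-1}$ is a nonzero integer that is the same for all the pieces. We apply Lemma \ref{lem:weyl} in degree $k-1$, with $H\ll U$ and $Q=X^{1/(8k)}$. Note that $Q^{2^{2-k}}=X^{64k\delta}\ge U^{10}$. Thus the sum \eqref{eq:piece} is $\ll P^sL^sU^{-10\rho(\bb)}$, unless
\[
\|q'n\beta\|\ll Q^{k-2}P^{1-k}\quad\text{for some integer $q'$ with }1\le q'\ll UQ^{k-2}.
\]
The set of such $\beta\in[0,1]$ has measure $\ll UQ^{2k}P^{1-k}\le U^{4k^2}X^{5/4-k}$, and on it we use the trivial bound. Summing over the pieces gives the lemma.

When $k=2$, the polynomial $G_\bb(\ba_0+q_1\by)$ is linear. Since $\nabla F(\bb)\ne\mathbf 0$, some $y_i$ has a nonzero integer coefficient in it. We remove $W_1$ by Fourier inversion and sum the geometric series in $y_i$. This shows that the modulus of \eqref{eq:piece} has integral $\ll P^{s-1}L$ over $\beta\in[0,1]$. As $L/P\le U^{16}X^{-3/4}$, the lemma follows in this case too.
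\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
We combine \eqref{eq:offN} with Lemma \ref{lem:beta} and sum over $\bb$. There are $O(B^s)$ values of $\bb$, and $AB\asymp XY$ and $A\ge X/U$. Hence \eqref{eq:offN} and the first term in Lemma \ref{lem:beta} contribute
\[
\ll(XY)^s\big(X^{-3k^2}+R^2U^kX^{-k}\cdot U^{4k^2}X^{5/4-k}\big)\ll X^{s-2k+5/4}Y^sU^{5k^2}.
\]
When $k\ge3$, Lemma \ref{lem:rank} and the bound $A\ll X$ show that the second term contributes
\[
\ll R^2A^{s-k}L^s\sum_{0<|\bb|\ll U}U^{-10\rho(\bb)}\ll R^2X^{s-k}L^s\sum_{\rho\ge1}U^{-9\rho}\ll X^{s-k}U^{-8}.
\]
This proves the proposition, and with it Theorems \ref{thm1}--\ref{thm3}.
\end{proof}

\end{document}
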